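\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\bp{\noindent{\bf Proof.}\hspace{2mm}}
\def\qe{\hfill$\Box$\medskip}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\D{{\mathcal{D}}}

\begin{document}

\title{Short Proofs of Two Theorems on\\ Cycles of a Fixed Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Hu on Chow varieties. An explicit $8$-sphere of degree two cycles, detected by one Chern class identity, shows that a question of Lawson and Michelsohn has a negative answer. One general position lemma gives the stability of the homotopy groups of $C_{p,d}(\P^n)$ in both $p$ and $n$, in a slightly larger range than Hu's.
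\end{abstract}

\section{Introduction}

For $0\leq p\leq n$ and $d\geq 1$, write $C_{p,d}(\P^n)$ for the Chow variety whose points are the effective $p$-cycles of degree $d$ in complex projective $n$-space. It is a projective variety \cite{CW}, possibly reducible, and we give it the analytic topology. Regard $\P^n$ as a hyperplane in $\P^{n+1}$ and fix a point $v$ outside it. There are two embeddings
$$
i:C_{p,d}(\P^n)\to C_{p,d}(\P^{n+1}),\qquad
\Sigma:C_{p,d}(\P^n)\to C_{p+1,d}(\P^{n+1}),
$$
where $i$ is the inclusion and the suspension $\Sigma c$ is the cone over $c$ with vertex $v$.

Lawson and Michelsohn \cite{LM} formed the direct limit
$$
\D(d):=\lim_{p,q\to\infty}C_{p,d}(\P^{p+q})
$$
along these maps. Each compact subset of $\D(d)$ lies in a finite stage, so $\pi_k(\D(d))$ is the direct limit of the groups $\pi_k(C_{p,d}(\P^{p+q}))$. Adding a fixed linear cycle $\ell_0$ gives inclusions
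$$
BU=\D(1)\subset\D(2)\subset\cdots\subset\D(\infty),
$$
and we take $d\ell_0$ as the base point of $\D(d)$. The union $\D(\infty)$ has the homotopy type of the weak product of the spaces $K(\Z,2j)$, $j\geq1$, and the map $\pi_*(\D(1))\to\pi_*(\D(\infty))$ is injective (\cite{LM}, Theorem 4.4). This led Lawson and Michelsohn to ask about the intermediate terms.

\begin{question}\label{ques}
Does $\D(d)\subset\D(\infty)$ induce an injection on homotopy groups for every $d$?
\end{question}

Hu showed that for $d=2$ it does not, and that the homotopy groups of the two spaces differ even as abstract groups (\cite{Hu}, Theorem 1.2). We prove his theorem in the following form.

\begin{theorem}\label{main}
The group $\pi_8(\D(2))$ contains $\Z\oplus\Z$. Since $\pi_8(\D(\infty))\cong\Z$, the map $\pi_8(\D(2))\to\pi_8(\D(\infty))$ is not injective, and the two groups are not isomorphic.
\end{theorem}

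Hu argues by contradiction. He compares two calculations of the Betti numbers of $C_{4,2}(\P^n)$, one from a stability theorem, a Postnikov tower and spectral sequences, the other from the geometry of quadrics and Macdonald's formula. Chen, Hu and Ma \cite{CHM} recently determined the whole rational cohomology ring of $C_{p,2}(\P^n)$. Using stability and the rational Hurewicz theorem, they deduced the sharper result $\pi_8(\D(2))\otimes\Q\cong\Q^2$. So the statement of Theorem \ref{main} is known, and our contribution is the proof in section \ref{sec:2}. We write down one cohomology class and one sphere, and evaluate the class on the sphere. No Betti number is computed, and neither stability nor rational homotopy theory is used.

The stability theorem is the other main result of \cite{Hu}, where it is proved for $k\leq\min\{2p+1,2(n-p)\}$.

\begin{theorem}\label{stable}
The natural map $\pi_k(C_{p,d}(\P^n))\to\pi_k(\D(d))$ is an isomorphism for $k\leq\min\{2p+2,\,2(n-p)\}$.
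\end{theorem}

We prove this in section \ref{sec:3}, independently of Theorem \ref{main}.

\section{A sphere in the space of cycles of degree two}\label{sec:2}

Cohomology has rational coefficients unless stated otherwise. We use three textbook facts.
\begin{itemize}
\item[(a)] A projective variety has a finite semialgebraic triangulation in which a given closed subvariety is a subcomplex (\cite{BCR}, Theorem 9.2.1).
\item[(b)] If $\tau$ is an algebraic involution of a projective variety $V$, then pullback identifies $H^*(V/\tau)$ with the $\tau$-invariant part of $H^*(V)$ (\cite{Bredon}, Chapter III).
\item[(c)] An irreducible subvariety of $\P^n$ of dimension $p$ and degree two spans a linear space of dimension $p+1$ (\cite{GH}, Chapter 1, \S3).
\end{itemize}

Let $n>p$, put $X=C_{p,2}(\P^n)$, and let $G=G(p+1,n+1)$ be the Grassmannian of $(p+1)$-dimensional subspaces of $\C^{n+1}$. Addition of linear cycles is a map
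$$
\sigma:G\times G\to X,\qquad \sigma(E,F)=\P(E)+\P(F).
$$
We also write $E$ and $F$ for the two tautological bundles on $G\times G$. Expand the quotient of their total Chern classes as
$$
c(E)/c(F)=1+e_1+e_2+\cdots,\qquad e_k\in H^{2k}(G\times G),
$$
and set
$$
s:=e_2^2-e_1e_3\in H^8(G\times G).
$$
This is the classical Thom--Porteous class for corank two (\cite{Fulton}, \S14.4), but we need only its formula. The comparison of pairs in the following proof is taken from \cite{Hu}, section 2.

\begin{proposition}\label{class}
There is a class $u\in H^8(X)$ with $\sigma^*u=s$.
\end{proposition}

\bp Let $\tau$ be the involution exchanging $E$ and $F$. The image $Y$ of $\sigma$ is homeomorphic to $(G\times G)/\tau$. Since $\tau^*$ replaces $1+e_1+e_2+\cdots$ by its inverse,
$$
\tau^*s=(e_1^2-e_2)^2-e_1(e_1^3-2e_1e_2+e_3)=s.
$$
By (b), $s=\sigma^*\bar s$ for some $\bar s\in H^8(Y)$. We must extend $\bar s$ to $X$, that is, show that its coboundary $\delta\bar s\in H^9(X,Y)$ is zero.

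Consider the projective variety
$$
A=\{(W,c)\in G(p+2,n+1)\times X\mid c\hbox{ is supported in }\P(W)\},
$$
with its projection $\rho:A\to X$, and put $B=\rho^{-1}(Y)$. By (c), $\rho$ maps $A-B$ bijectively onto $X-Y$. So $A/B\to X/Y$ is a continuous bijection of compact Hausdorff spaces, and by (a) the map $\rho^*:H^9(X,Y)\to H^9(A,B)$ is an isomorphism. As $\rho^*\delta\bar s=\delta\rho^*\bar s$, it suffices to show that $\rho^*\bar s=0$ in $H^8(B)$.

Now $B=\widetilde B/\tau$, where $\widetilde B$ is the variety of triples $(W,E,F)$ with $E,F\subset W$. By (b), we need only check that $s$ pulls back to zero on $\widetilde B$. There $W/E$ and $W/F$ are line bundles. If $\xi$ and $\eta$ are their first Chern classes, the Whitney formula gives
$$
c(E)/c(F)=(1+\eta)/(1+\xi),\qquad\hbox{so}\qquad e_k=(\eta-\xi)(-\xi)^{k-1}\quad(k\geq1).
$$
Thus $e_1,e_2,e_3$ form a geometric progression on $\widetilde B$, and $e_2^2=e_1e_3$ there.
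\qe

Next we construct the sphere. View $S^4$ as the quaternionic projective line, so that each $x\in S^4$ is a complex $2$-plane in $\mathbb{H}^2=\C^4$. These planes form a vector bundle whose sphere bundle is the Hopf fibration $S^7\to S^4$, so its second Chern class generates $H^4(S^4,\Z)$. Let $a,b\in H^4(S^4\times S^4)$ be the two pullbacks of this class. Then $a^2=b^2=0$, and we orient $S^4\times S^4$ so that $\langle ab,[S^4\times S^4]\rangle=1$.

Fix $o\in S^4$, and identify $\C^4\oplus\C^4$ with $\C^8$ so that $\P(o\oplus o)=\ell_0$. Define $f,g:S^4\times S^4\to G(4,8)\times G(4,8)$ by
$$
f(x,y)=(x\oplus y,\ o\oplus o),\qquad g(x,y)=(x\oplus o,\ o\oplus y).
$$
When $x=o$ or $y=o$, these agree as \emph{unordered} pairs. Hence $\sigma f=\sigma g$ on $S^4\vee S^4$. Let $\chi:(D^8,S^7)\to(S^4\times S^4,S^4\vee S^4)$ be a based characteristic map of the top cell, and define
$$
\varphi:S^8\to C_{3,2}(\P^7)
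$$
to be $\sigma f\chi$ on the upper hemisphere and $\sigma g\chi$ on the lower one. This is the usual difference construction of obstruction theory. Applying $\Sigma$ and $i$, we regard $f,g$ as maps to $G\times G$, and $\varphi$ as a map to $X$, whenever $p\geq3$ and $n-p\geq4$.

\begin{lemma}\label{four}
For all such $p$ and $n$, and any $u$ as in Proposition \ref{class}, we have $\langle u,\varphi_*[S^8]\rangle=4$.
\end{lemma}

\bp The map $\varphi$ factors through two copies of $S^4\times S^4$ glued along $S^4\vee S^4$. In that complex the sphere, oriented by its upper hemisphere, represents the difference of the two $8$-cells. Therefore
$$
\langle u,\varphi_*[S^8]\rangle=\langle f^*s-g^*s,\ [S^4\times S^4]\rangle .
$$
The maps $\Sigma$ and $i$ commute with $\sigma$ and change $E$ and $F$ only by trivial summands. So at every stage $c(E)/c(F)$ pulls back to $(1+a)(1+b)$ under $f$, and to $(1+a)/(1+b)=(1+a)(1-b)$ under $g$. It follows that
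$$
f^*s=(a+b)^2=2ab,\qquad g^*s=(a-b)^2=-2ab,
$$
and the difference is $4ab$.
\qe

\noindent{\bf Proof of Theorem \ref{main}.}\hspace{2mm}
For large $p$ and $n-p$, let $\beta:S^8\to G$ represent a generator of $\pi_8(BU)\cong\Z$, and put $\psi=\sigma\circ(\beta,\ell_0):S^8\to X$. The class $[\psi]\in\pi_8(\D(2))$ is the image of $[\beta]$. It has infinite order because $\pi_8(\D(1))\to\pi_8(\D(\infty))$ is injective. Moreover $\psi^*u=(\beta,\ell_0)^*s=0$, because $e_1$ and $e_2$ pull back to zero on $S^8$.

Suppose that $m[\varphi]+m'[\psi]=0$ in $\pi_8(\D(2))$ for some integers $m,m'$. This relation already holds in $\pi_8(X)$ for some finite stage $X$. Evaluating a class $u$ of that stage on it gives $4m=0$, by Lemma \ref{four}. So $m=0$, and then $m'=0$. Hence $[\varphi]$ and $[\psi]$ generate a subgroup isomorphic to $\Z\oplus\Z$.
\qe

\section{Proof of Theorem \ref{stable}}\label{sec:3}

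As in \cite{Hu}, we show that the images of $i$ and $\Sigma$ are deformation retracts of open sets, and then move discs into those open sets. The retractions come from Lawson's scaling construction \cite{Lawson}; we verify them on Chow forms. For the moving step, Hu uses projective transformations in the case of $i$. In the case of $\Sigma$ he uses Lawson's method of lifting cycles to divisors in $\P^{n+2}$ and projecting them back, together with Lawson's codimension estimate. We show that projective transformations suffice in both cases.

\begin{proposition}\label{step}
On $\pi_k(C_{p,d}(\P^n))$, the map $i$ induces an isomorphism for $k\leq2(n-p)$, and the map $\Sigma$ induces an isomorphism for $k\leq2p+2$.
\end{proposition}

Choose coordinates in which the hyperplane $\P^n$ is $H=\{z_{n+1}=0\}$ and $v=[0:\cdots:0:1]$. Write $|c|$ for the support of a cycle $c$, and set
\begin{align*}
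U&=\{c\in C_{p,d}(\P^{n+1})\mid v\notin|c|\},\\
T&=\{c\in C_{p+1,d}(\P^{n+1})\mid\hbox{no component of $c$ lies in $H$}\}.
\end{align*}
The proposition will follow from two lemmas.

\begin{lemma}\label{retract}
The sets $U$ and $T$ are Zariski open, and they deformation retract onto the images of $i$ and $\Sigma$ respectively.
\end{lemma}

\bp Recall how the Chow variety is defined (\cite{GKZ}, Chapters 3 and 4). The Chow form $R=R_c$ of $c\in C_{r,d}(\P^{n+1})$ is a polynomial function of an $(r+1)\times(n+2)$ matrix $M$, given by a form of degree $d$ in the maximal minors of $M$. It vanishes exactly when the rows of $M$, read as linear forms, have a common zero on $|c|$. The map $c\mapsto[R_c]$ is a $GL_{n+2}(\C)$-equivariant closed embedding in a projective space.

Write $R=R_0+\cdots+R_d$, where $R_j$ collects the monomials in which exactly $j$ of the minors involve the last column. If $\theta_t={\rm diag}(1,\dots,1,t)$ with $t\in\C^*$, then $\theta_tc$ has Chow form $\sum t^jR_j$. We can read off $U$ and $T$ from $R$ as follows.
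\begin{itemize}
\item We have $v\notin|c|$ if and only if some $r+1$ hyperplanes through $v$ have no common point on $|c|$. This says that $R(M)\neq0$ for some $M$ with zero last column. On such matrices every $R_j$ other than $R_0$ vanishes.
\item No component of $c$ lies in $H$ if and only if some $r$ hyperplanes have no common point on $|c|\cap H$. This says that $R(M)\neq0$ for some $M$ with first row $(0,\dots,0,1)$. On such matrices every $R_j$ other than $R_d$ vanishes.
\end{itemize}
In particular $U$ and $T$ are Zariski open. For $0\leq t\leq1$, consider
$$
(c,t)\mapsto\Big[\sum_j t^jR_j\Big]\quad(c\in U),\qquad\quad
(c,t)\mapsto\Big[\sum_j t^{d-j}R_j\Big]\quad(c\in T).
$$
Each sum keeps the nonzero value $R(M)$ found above for all $t$, so both maps are well defined and continuous. For $t>0$ their values are the cycles $\theta_tc$ and $\theta_{1/t}c$. Their values at $t=0$ are also cycles, since the Chow variety is closed. The same value $R(M)$ shows that the two homotopies stay in $U$ and $T$. They are the identity at $t=1$, they fix all $\theta$-invariant cycles, and their values at $t=0$ are $\theta$-invariant.

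It remains to identify the invariant cycles. Their components are invariant because $\C^*$ is connected. The action fixes $H\cup\{v\}$ pointwise, and every other orbit is dense in a line through $v$. So a cycle is invariant exactly when each component either lies in $H$ or is a cone with vertex $v$. Hence the invariant cycles in $U$ form the image of $i$, and those in $T$ form the image of $\Sigma$.
\qe

The second lemma is the dimension count for a general translate (cf.\ \cite{Kleiman}), applied to the skeleton of a triangulation.

\begin{lemma}\label{move}
Let $\Gamma=GL_{n+2}(\C)$ act algebraically on a projective variety $X$, and let $Z\subset X$ be Zariski closed. Suppose that for each $c\in X$ the set $\{\gamma\in\Gamma\mid\gamma c\in Z\}$ has complex codimension at least $m$ in $\Gamma$. Then $\pi_k(X-Z)\to\pi_k(X)$ is an isomorphism for $k\leq2m-2$.
\end{lemma}

\bp It is enough to deform every map $h:(D^j,S^{j-1})\to(X,X-Z)$ with $j<2m$, through maps of pairs, to a map into $X-Z$. Fix a metric on $X$. By (a) and subdivision, $X$ has a semialgebraic triangulation whose simplices have diameter less than the distance from $h(S^{j-1})$ to $Z$. Simplicial approximation moves each point within a closed simplex, so it keeps $h(S^{j-1})$ off $Z$. We may therefore assume that $h$ maps into the $j$-skeleton $K$.

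The set $I=\{(\gamma,c)\in\Gamma\times K\mid\gamma c\in Z\}$ is semialgebraic. Projecting it to $K$, we see that
$$
\dim_{\mathbb{R}}I\leq j+\dim_{\mathbb{R}}\Gamma-2m<\dim_{\mathbb{R}}\Gamma .
$$
So its image in $\Gamma$ has empty interior, and there are elements $\gamma$ arbitrarily close to $1$ with $\gamma K\cap Z=\emptyset$. Choose such a $\gamma$, and a path $\gamma_t$ from $1$ to $\gamma$, so close to $1$ that the compact set $\gamma_th(S^{j-1})$ never meets $Z$. Then $\gamma_th$ is the required deformation.
\qe

\noindent{\bf Proof of Proposition \ref{step}.}\hspace{2mm}
By Lemma \ref{retract}, we may replace $i$ and $\Sigma$ by the inclusions $U\subset C_{p,d}(\P^{n+1})$ and $T\subset C_{p+1,d}(\P^{n+1})$. We apply Lemma \ref{move} to their complements. The maps $\gamma\mapsto\gamma^{-1}v$ and $\gamma\mapsto\gamma^{-1}H$ make $\Gamma$ a fiber bundle over $\P^{n+1}$ and over the dual projective space, so codimensions can be computed in these spaces.

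We have $\gamma c\notin U$ exactly when $\gamma^{-1}v$ lies in $|c|$, which has codimension $n+1-p$. Taking $m=n+1-p$ gives the assertion for $i$.

We have $\gamma c\notin T$ exactly when $\gamma^{-1}H$ contains one of the finitely many components of $c$. A component has dimension $p+1$, so it contains $p+2$ linearly independent points, and the hyperplanes containing it form a set of codimension at least $p+2$. Taking $m=p+2$ gives the assertion for $\Sigma$.
\qe

Neither $p$ nor $n-p$ decreases under $i$ or $\Sigma$. So if $k\leq\min\{2p+2,2(n-p)\}$, then by Proposition \ref{step} every map in the direct system from $C_{p,d}(\P^n)$ onward is an isomorphism on $\pi_k$. Passing to the limit gives Theorem \ref{stable}.
\qe

\end{document}
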